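\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Group connectivity: a linear bound for small groups versus large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(k)$ be the least number such that every graph which is $\Gamma$-connected for one Abelian group $\Gamma$ of order $k$ is $\Gamma'$-connected for all Abelian groups $\Gamma'$ of order at least $g(k)$. Langhede and Thomassen proved that $g(k)\le 8k^3+1$, and that $g(k)>(2-o(1))k$ for infinitely many $k$. We determine the order of magnitude of $g$: there is an absolute constant $C$ such that, for all $k\ge 3$,
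\begin{align*}
k\le g(k)\le C(k-1).
\end{align*}
The upper bound comes from the following result. If $\Gamma$ is any finite Abelian group, and at most $|\Gamma|/C$ elements of $\Gamma$ are forbidden on each edge of a 3-edge-connected graph, then the graph has a $\Gamma$-flow which uses no forbidden value. The proof applies a sieve to a random flow and gives $C=2^{512}$.
\end{abstract}

\section{Introduction}

Every bridgeless graph has a nowhere-zero 6-flow, by a theorem of Seymour \cite{s}. By a theorem of Tutte \cite{t}, the existence of a nowhere-zero $\Gamma$-flow depends only on the order of the Abelian group $\Gamma$, and it persists when the order increases.

Jaeger, Linial, Payan, and Tarsi \cite{jlpt} carried Seymour's theorem over to group connectivity: 3-edge-connected graphs are $\Gamma$-connected whenever $|\Gamma|\ge 6$. They also found that Tutte's monotonicity is lost in this setting. For instance, a $\Z_5$-connected graph need not be $\Z_6$-connected. Langhede and Thomassen \cite{lt} measured the loss by the function $g$ of the Abstract and obtained
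\begin{align}\label{eq:old}
(2-o(1))k<g(k)\le 8k^3+1,
\end{align}
with the lower bound holding for infinitely many $k$. We show that the growth is linear.

\begin{theorem}\label{thm:main}
For every $k\ge3$ we have $k\le g(k)\le 2^{512}(k-1)$.
\end{theorem}

As in \cite{lt}, the upper bound is derived from a result on flows with several forbidden values on each edge. It was shown there that, in a 3-edge-connected graph, $k$ forbidden values per edge can be avoided if $|\Gamma|>8k^3$. We prove that a fixed proportion of the group may be forbidden, whatever the structure of the group.

\begin{theorem}\label{thm:three}
Let $G$ be a 3-edge-connected oriented graph and let $\Gamma$ be a finite Abelian group. For each edge $e$, let $F_e\subseteq\Gamma$ satisfy $|F_e|\le 2^{-512}|\Gamma|$. Then $G$ has a $\Gamma$-flow $f$ with $f(e)\notin F_e$ for every edge $e$.
\end{theorem}

Results of this kind have been obtained for special groups. DeVos \cite{d} used polynomials over finite fields to prove list versions of Jaeger's 4-flow and 8-flow theorems in the groups $\Z_p^n$. Esperet et al.\ \cite{e} treat three forbidden values per edge in certain product groups. Recently Alon, Buci\'c, and Davies \cite{abd} proved a matrix version of the lonely runner conjecture, and Jafari \cite{ja} combined it with rounding to obtain results on $\Z_n$-connectivity, among them a new proof of the 6-flow theorem. For cyclic groups their method also gives Theorem~\ref{thm:three}, with $1/6$ in place of $2^{-512}$, as we explain in Section~\ref{sec:cyclic}. Applied to a product of cyclic groups, however, it loses a constant factor for each factor of the product. To our knowledge, \eqref{eq:old} was the best previous bound valid for all groups. Our proof uses only the independence properties of a uniformly random flow, and these are the same in every group.

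We do not determine the best constant. The one we obtain is so large that Theorem~\ref{thm:main} beats \eqref{eq:old} only for very large $k$. We also make no progress on the analogous function $h(k)$ for group coloring studied in \cite{lt}.

\section{Group connectivity and random flows}

All graphs and groups are finite, and all groups are Abelian. Graphs may have multiple edges and loops, and each graph carries a fixed orientation. A graph with one vertex is regarded as 3-edge-connected. The {\em boundary} of a function $f:E(G)\to\Gamma$ at a vertex $v$ is the sum of $f$ over the edges leaving $v$ minus the sum over the edges entering $v$. A {\em $\Gamma$-flow} is a function whose boundary vanishes everywhere.

\begin{definition}
A graph $G$ is {\em $\Gamma$-connected} if every function $\beta:V(G)\to\Gamma$ with $\sum_v\beta(v)=0$ is the boundary of a function $E(G)\to\Gamma\setminus\{0\}$.
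\end{definition}

We work with the following reformulation from \cite{jlpt}.

\begin{theorem}\label{thm:jlpt}
A connected graph $G$ is $\Gamma$-connected if and only if, for every function $\varphi:E(G)\to\Gamma$, some $\Gamma$-flow differs from $\varphi$ on every edge.
\end{theorem}

If $|\Gamma|\ge2$, then a $\Gamma$-connected graph is connected by the definition, and it is bridgeless because every flow vanishes on a bridge.

Given sets $F_e\subseteq\Gamma$ of {\em forbidden values}, we call an edge $e$ {\em bad} for a flow $f$ if $f(e)\in F_e$. The flow is {\em good} if it has no bad edge.

We write $c(G)$ for the number of components of $G$, and $\nu(G)=|E(G)|-|V(G)|+c(G)$ for its cycle rank. The $\Gamma$-flows of $G$ form a group of order $|\Gamma|^{\nu(G)}$. For a connected graph $G$ and $X\subseteq E(G)$ put
\begin{align*}
r(X)=\nu(G)-\nu(G-X)=|X|-c(G-X)+1.
\end{align*}
This is the rank function of the bond matroid of $G$, see \cite{o}. In particular $r$ is increasing, $r(X)\le|X|$, and
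\begin{align}\label{eq:sub}
r(Y\cup Z)-r(Y)\le r(X\cup Z)-r(X)\qquad\text{whenever }X\subseteq Y.
\end{align}

\begin{lemma}\label{lem:random}
Let $G$ be connected, let $0<\delta\le1$, and assume that $|F_e|\le\delta|\Gamma|$ for all edges $e$. Let $f$ be a uniformly random $\Gamma$-flow of $G$, and let $B$ be its set of bad edges.

(i) If $r(X\cup Y)=r(X)+r(Y)$, then the restrictions $f|_X$ and $f|_Y$ are independent.

(ii) For all $K,T\subseteq E(G)$, the probability that $K\subseteq B$, conditioned on any possible value of $f|_T$, is at most $\delta^{r(K\cup T)-r(T)}$.
\end{lemma}

\begin{proof}
Restriction to $X$ is a homomorphism whose kernel is the group of flows of $G-X$. Hence $f|_X$ is uniformly distributed on a group $\Phi_X$ of order $|\Gamma|^{r(X)}$. The natural map $\Phi_{X\cup Y}\to\Phi_X\times\Phi_Y$ is injective. Under the assumption of (i) it is therefore bijective, and (i) follows.

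For (ii), extend a basis of $T$ to a basis of $K\cup T$. The added edges form a set $K'\subseteq K$ with
\begin{align*}
r(K')=|K'|=r(K'\cup T)-r(T)=r(K\cup T)-r(T).
\end{align*}
So $f|_{K'}$ is uniform on $\Gamma^{K'}$, and by (i) it is independent of $f|_T$. The conditional probability that all edges of $K'$ are bad is thus at most $\delta^{|K'|}$.
\end{proof}

\section{Critical graphs and their bonds}

A {\em bond} of a connected graph is a minimal nonempty edge-cut. Its deletion leaves exactly two components. In a 3-edge-connected graph, such as a long circular ladder, a single edge may lie in arbitrarily many bonds of a given size. In this section we find a subgraph in which this does not happen.

Let $\tau(G)$ be the product, over the components of $G$, of their numbers of spanning trees.

\begin{definition}
A graph $H$ is {\em critical} if $\tau(H)<8^{\nu(H)}$, while $\tau(H')\ge 8^{\nu(H')}$ for every proper subgraph $H'$ of $H$.
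\end{definition}

A critical graph has at least one edge. It is connected, since $\tau$ is multiplicative and $\nu$ is additive over components. It is bridgeless, since deleting a bridge changes neither $\tau$ nor $\nu$.

\begin{lemma}\label{lem:exists}
Every 3-edge-connected graph $G$ with at least one edge has a critical subgraph.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $m$ edges. If $n=1$, then $\nu(G)=m$. Otherwise $m\ge 3n/2$, so $\nu(G)=m-n+1>m/3$. In both cases $\tau(G)\le 2^m<8^{\nu(G)}$. Now take a minimal subgraph $H$ with $\tau(H)<8^{\nu(H)}$.
\end{proof}

In the next two lemmas we bound the size of a family by assigning disjoint events, each of not too small probability, to its members. Easo, Severo, and Tassion \cite{est} count minimal cutsets of infinite graphs in this way, using percolation and random walks. The idea of passing to a minor of a matroid in which random sets behave well appears in \cite{fsz}.

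\begin{lemma}\label{lem:critical}
Let $H$ be critical, and let $r$ be its rank function.

(i) Every $X\subseteq E(H)$ satisfies $|X|\le 8r(X)$.

(ii) For every edge $e$ we have $\sum_D 8^{-|D|}\le 1/8$, where $D$ runs through the bonds of $H$ containing $e$.
\end{lemma}

\begin{proof}
For nonempty $X\subseteq E(H)$, the definition gives
\begin{align}\label{eq:trees}
\tau(H-X)\ge 8^{\nu(H)-r(X)}>8^{-r(X)}\tau(H).
\end{align}
Let $S$ be the edge set of a uniformly random spanning tree of $H$.

As $H$ is bridgeless, each edge $e$ satisfies $\Prob(e\notin S)=\tau(H-e)/\tau(H)>1/8$. Deleting $X\setminus S$ leaves $H$ connected, so $|X\setminus S|=r(X\setminus S)\le r(X)$. Taking expectations proves (i).

Let $D$ be a bond containing $e$. Exactly $\tau(H-D)$ spanning trees meet $D$ in $e$ alone, and $r(D)=|D|-1$. By \eqref{eq:trees},
\begin{align*}
\Prob(S\cap D=\{e\})>8^{1-|D|}.
\end{align*}
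If $S\cap D=\{e\}$, then $D$ consists of the edges joining the two components of the forest $S-e$. So these events are disjoint for distinct $D$, and (ii) follows.
\end{proof}

\begin{definition}
Let $G$ be connected and let $K\subseteq W\subseteq E(G)$. We say that $W$ is {\em anchored in $K$} if $W$ cannot be partitioned into sets $W_1,W_2$ such that
\begin{align*}
K\subseteq W_1,\qquad W_2\ne\emptyset,\qquad r(W)=r(W_1)+r(W_2).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:count}
Let $H$ be critical and let $K\subseteq E(H)$. Then $\sum_W 2^{-7|W|}\le1$, where $W$ runs through the sets anchored in $K$.
\end{lemma}

\begin{proof}
Let the edges $e$ of $H$ choose sets $D_e$ independently, as follows. Each bond $D$ containing $e$ is chosen with probability $8^{-|D|}$, and with the remaining probability $D_e=\emptyset$. By Lemma~\ref{lem:critical}(ii) this is well defined, and $\Prob(D_e=\emptyset)\ge1/2$. Let $W^*$ be the smallest set which contains $K$ and satisfies $D_e\subseteq W^*$ for all $e\in W^*$. It suffices to prove that $\Prob(W^*=W)\ge2^{-7|W|}$ for every $W$ anchored in $K$.

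Let $H_W$ be obtained from $H$ by contracting all edges outside $W$. Then $H_W$ is connected and bridgeless, its bonds are bonds of $H$, and its rank function agrees with $r$ on subsets of $W$. We regard each loop of $H_W$ as a block. If $A$ is a block of $H_W$, then
\begin{align*}
r(E(A))=\nu(A),\qquad r(W\setminus E(A))=\nu(H_W)-\nu(A),\qquad r(W)=\nu(H_W).
\end{align*}
Since $W$ is anchored, every block must therefore contain an edge of $K$. In particular all loops of $H_W$ belong to $K$.

Consider a block $A$ which is not a loop. For a vertex $v$ of $A$, let $D(A,v)$ be the set of edges of $A$ incident with $v$. As $A-v$ is connected, $D(A,v)$ is a bond of $A$, and hence of $H_W$ and of $H$. Pick an edge $e_0\in K\cap E(A)$, an end $v_0$ of $e_0$, and a spanning tree of $A-e_0$ rooted at $v_0$. We prescribe $D_{e_0}=D(A,v_0)$. For each edge $e$ of the tree we prescribe $D_e=D(A,v)$, where $v$ is the end of $e$ farther from the root. Having done this in every such block, we prescribe $D_e=\emptyset$ for the remaining edges $e$ of $W$.

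Suppose that all these prescriptions are met. Then $W^*\subseteq W$. By induction on the distance from $v$ to the root, $W^*$ contains every set $D(A,v)$. It also contains the loops, so $W^*=W$. The prescribed bonds have total size at most $2|W|$. Hence the prescriptions are met with probability at least $8^{-2|W|}2^{-|W|}=2^{-7|W|}$.
\end{proof}

\section{A sieve for random flows}

The next lemma replaces the dependency graph of the Lov\'asz Local Lemma. Its point is that inclusion--exclusion cancels the contribution of every set of bad edges which is not anchored.

\begin{lemma}\label{lem:sieve}
Let $G$, $\delta$, $f$ and $B$ be as in Lemma~\ref{lem:random}, and let $K\subseteq L\subseteq E(G)$. Then
\begin{align*}
\Prob(K\subseteq B\subseteq L)\le\sum_U 2^{|U|}\,\delta^{r(K\cup U)-r(U)}\,\Prob(B\setminus L=U),
\end{align*}
where $U$ runs through the subsets of $E(G)\setminus L$ for which $K\cup U$ is anchored in $K$.
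\end{lemma}

\begin{proof}
For $T\subseteq E(G)\setminus L$, let $\pi_T$ be the conditional probability that $K\subseteq B$, given $f|_T$. This is a function of $f$. The event $T\subseteq B$ is determined by $f|_T$, so inclusion--exclusion gives
\begin{align}\label{eq:ie}
\Prob(K\subseteq B\subseteq L)
&=\sum_{T\subseteq E(G)\setminus L}(-1)^{|T|}\,\Prob(K\subseteq B\text{ and }T\subseteq B)\notag\\
&=\sum_{T\subseteq E(G)\setminus L}(-1)^{|T|}\,\Ex\big[\pi_T\mathbf 1_{T\subseteq B}\big]
=\Ex\Big[\sum_{T\subseteq B\setminus L}(-1)^{|T|}\pi_T\Big].
\end{align}
We estimate the last sum at a fixed flow, and write $U$ for its set $B\setminus L$.

Suppose first that $K\cup U$ is not anchored in $K$, and let $W_1,W_2$ be a partition showing this. Then $\emptyset\ne W_2\subseteq U$. By Lemma~\ref{lem:random}(i), the restrictions of a random flow to $W_1$ and $W_2$ are independent, and the first of them determines whether $K\subseteq B$. Hence $\pi_T=\pi_{T\cap W_1}$ for all $T\subseteq U$. Adding or removing a fixed edge of $W_2$ now pairs the subsets of $U$ so that their terms cancel. The sum is therefore $0$.

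If $K\cup U$ is anchored in $K$, we bound the $2^{|U|}$ terms separately. By Lemma~\ref{lem:random}(ii) and \eqref{eq:sub}, every $T\subseteq U$ satisfies
\begin{align*}
0\le \pi_T\le\delta^{r(K\cup T)-r(T)}\le\delta^{r(K\cup U)-r(U)}.
\end{align*}
Inserting these estimates into \eqref{eq:ie} proves the lemma.
\end{proof}

\section{Flows in 3-edge-connected graphs with many forbidden values}

We first treat critical graphs.

\begin{theorem}\label{thm:critical}
Let $H$ be critical, and assume that $|F_e|\le2^{-512}|\Gamma|$ for all edges $e$. Then $H$ has a good $\Gamma$-flow.
\end{theorem}

Here is the idea. We compare the probability that $X$ is the set of bad edges with $\eps^{r(X)}$, for a small constant $\eps$, and choose $X$ so that the ratio is largest. Extremal choices of this type are familiar from work on spread families, see e.g.\ \cite{alwz}. If $X$ is nonempty, we disregard the constraints on a somewhat larger set $L$, outside which edges add rank at a steady rate. The sieve then bounds the largest ratio by a fraction of itself. So $X$ must be empty.

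\begin{proof}
Put
\begin{align*}
\eps=2^{-480},\qquad\eta=2^{-32},\qquad\delta=\eps\eta=2^{-512}.
\end{align*}
Let $B$ be the set of bad edges of a uniformly random flow of $H$, and define
\begin{align*}
\mu=\max_{X\subseteq E(H)}\eps^{-r(X)}\,\Prob(B=X).
\end{align*}
Clearly $\mu>0$. We show that no nonempty set attains the maximum. Then $\Prob(B=\emptyset)=\mu>0$, as required.

Assume that the maximum is attained by a nonempty set $X$, and put $s=r(X)$. As $H$ is bridgeless, $s\ge1$. Choose $K\subseteq X$ with $|K|=r(K)=s$.

\medskip
\textbf{Step 1: the set $L$.}
Among the sets $L$ with $X\subseteq L\subseteq E(H)$, choose one for which $|L|-12r(L)$ is maximum. Comparing $L$ with $X$ and using Lemma~\ref{lem:critical}(i), we get
\begin{align*}
-12s\le|L|-12r(L)\le-|L|/2.
\end{align*}
Thus
\begin{align}\label{eq:L}
|L|\le24s.
\end{align}
Now let $U\subseteq E(H)\setminus L$. Comparing $L$ with $L\cup U$ and using \eqref{eq:sub}, we get
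\begin{align}\label{eq:U}
|U|\le12\big(r(L\cup U)-r(L)\big)\le12\big(r(K\cup U)-s\big).
\end{align}

\medskip
\textbf{Step 2: the sieve.}
By the definition of $\mu$ and \eqref{eq:L}, every $U\subseteq E(H)\setminus L$ satisfies
\begin{align*}
\Prob(B\setminus L=U)=\sum_{Y\subseteq L}\Prob(B=U\cup Y)\le2^{24s}\mu\,\eps^{r(U)}.
\end{align*}
The event $B=X$ implies $K\subseteq B\subseteq L$. Hence Lemma~\ref{lem:sieve} gives
\begin{align}\label{eq:key}
\mu\eps^s=\Prob(B=X)\le2^{24s}\mu\sum_U2^{|U|}\,\eta^{r(K\cup U)-r(U)}\,\eps^{r(K\cup U)},
\end{align}
where $U\subseteq E(H)\setminus L$ and $K\cup U$ is anchored in $K$.

We have $r(K\cup U)-r(U)\ge s-|U|$, and $r(K\cup U)\ge s+|U|/12$ by \eqref{eq:U}. So the term of $U$ in \eqref{eq:key} is at most
\begin{align*}
2^{|U|}\cdot2^{-32s+32|U|}\cdot\eps^s\,2^{-40|U|}=\eps^s\,2^{-32s}\,2^{-7|U|}.
\end{align*}
Since $|K\cup U|=s+|U|$, Lemma~\ref{lem:count} shows that $\sum_U2^{-7|U|}\le2^{7s}$. Altogether,
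\begin{align*}
\mu\eps^s\le\mu\eps^s\,2^{24s-32s+7s}=\mu\eps^s\,2^{-s}.
\end{align*}
This contradicts $s\ge1$.
\end{proof}

We shall use twice that a flow in a contraction of $G$ extends to a flow in $G$. Indeed, the boundary sums to zero on each connected subgraph that was contracted, so it can be cancelled along a spanning tree of that subgraph.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use induction on the number of edges. If there are none, there is nothing to prove. Otherwise $G$ has a critical subgraph $H$, by Lemma~\ref{lem:exists}. Contracting the edges of $H$ yields a 3-edge-connected graph with fewer edges, and this graph has a good flow. Extend it to a flow $f_0$ of $G$. All bad edges of $f_0$ lie in $H$.

By Theorem~\ref{thm:critical}, $H$ has a flow $f_1$ with $f_1(e)\notin F_e-f_0(e)$ for all $e\in E(H)$. Let $f_1$ be $0$ outside $H$. Then $f_0+f_1$ is a good flow of $G$.
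\end{proof}

\section{Flows in 2-edge-connected graphs and the bound on $g$}\label{sec:two}

In a 2-edge-connected graph $G$, call two edges equivalent if they are equal or form an edge-cut. This is an equivalence relation. Following \cite{lt}, the size of a largest class is called the {\em cyclicity} of $G$ and is denoted by $q(G)$. If $e$ and $e'$ are equivalent, then all flows satisfy $f(e')=\pm f(e)$, with a sign which does not depend on $f$.

If $q(G)\ge|\Gamma|$, one forbidden value on each edge of a largest class can therefore exclude every flow. By Theorem~\ref{thm:jlpt} we obtain the following known fact, see \cite{lt}:
\begin{align}\label{eq:cyc}
\text{if $G$ is $\Gamma$-connected, then }q(G)\le|\Gamma|-1.
\end{align}

The next theorem holds in \cite{lt} under the assumption $|\Gamma|>8(kq(G))^3$.

\begin{theorem}\label{thm:two}
Let $G$ be 2-edge-connected, and let $|\Gamma|\ge2^{512}kq(G)$. If at most $k$ values are forbidden on each edge, then $G$ has a good $\Gamma$-flow.
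\end{theorem}

\begin{proof}
Keep one edge from each class and contract all the others. Every edge-cut of the resulting graph $G'$ is an edge-cut of $G$ containing at most one edge of each class. Hence $G'$ is 3-edge-connected. On an edge $e$ of $G'$, forbid all the sets $\pm F_{e'}$, where $e'$ runs through the class of $e$ and the sign is the one described above. This forbids at most $kq(G)$ values on $e$. By Theorem~\ref{thm:three}, $G'$ has a flow avoiding them. Any extension of this flow to $G$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be $\Gamma$-connected, where $|\Gamma|=k$. We may assume that $G$ has an edge. Then $G$ is 2-edge-connected, and $q(G)\le k-1$ by \eqref{eq:cyc}. Apply Theorem~\ref{thm:two} with one forbidden value per edge. Together with Theorem~\ref{thm:jlpt}, it shows that $G$ is $\Gamma'$-connected whenever $|\Gamma'|\ge2^{512}(k-1)$.

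For the lower bound, note that a cycle of length $k-1$ is $\Gamma$-connected precisely when $|\Gamma|\ge k$.
\end{proof}

Let $\Lambda_g(G)$ be the least $k$ such that $G$ is $\Gamma$-connected for all groups of order at least $k$, and let $\Lambda_{wg}(G)$ be the least order of a group for which $G$ is $\Gamma$-connected. These are the group connectivity number and the weak group connectivity number of \cite{lt}. By \eqref{eq:cyc} and Theorem~\ref{thm:two}, the cyclicity determines both of them up to a constant factor.

\begin{corollary}
Every 2-edge-connected graph $G$ with at least one edge satisfies
\begin{align*}
q(G)<\Lambda_{wg}(G)\le\Lambda_g(G)\le2^{512}q(G).
\end{align*}
\end{corollary}

\section{Cyclic groups}\label{sec:cyclic}

For cyclic groups, known methods give small constants. We record them because they indicate what may be true in general. Both propositions below use the integrality of network flows in the following form: if $y:E(G)\to\R$ has integral boundary, then some $z:E(G)\to\Z$ has the same boundary and satisfies $|z(e)-y(e)|<1$ for all edges $e$.

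We also need the following result of Alon, Buci\'c, and Davies \cite[Lemma 7]{abd}.

\begin{lemma}\label{lem:abd}
Let $A_1,\ldots,A_t$ be nonsingular integer $N\times N$ matrices, and let $b_1,\ldots,b_t\in\R^N$. Then there is an $x\in\R^N$ such that all coordinates of all the vectors $A_ix-b_i$ have distance at least $1/(2t)$ from $\Z$.
\end{lemma}

The case $k=1$ of the next proposition is a special case of the theorem of Jaeger et al. Our proof is Jafari's argument \cite{ja} for that case, with each constraint repeated $k$ times.

\begin{proposition}\label{prop:six}
Let $G$ be 3-edge-connected and let $n\ge6k$. If at most $k$ elements of $\Z_n$ are forbidden on each edge, then $G$ has a good $\Z_n$-flow.
\end{proposition}

\begin{proof}
We may assume that $G$ has an edge and that each $F_e$ has exactly $k$ elements, represented by integers $a_{e,1},\ldots,a_{e,k}$. Let $M$ be the $|E(G)|\times\nu(G)$ matrix whose columns are the signed fundamental cycles of a spanning tree. The rows of $M$ outside any spanning tree form a nonsingular matrix. Jaeger \cite{j} showed that a 3-edge-connected graph has three spanning trees with no edge common to all three. Take $k$ copies of each of the three corresponding matrices, and in the $i$th copy give the row of $e$ the shift $a_{e,i}/n$.

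Let $x$ be given by Lemma~\ref{lem:abd} with $t=3k$. Then $y=nMx$ is a real flow, and $y(e)$ has distance at least $n/(6k)\ge1$ from $a_{e,i}+n\Z$ for all $e$ and $i$. Round $y$ to an integer flow and reduce modulo $n$.
\end{proof}

By the reduction in Section~\ref{sec:two}, a graph which is $\Gamma$-connected for some group of order $k\ge2$ is thus $\Z_n$-connected for all $n\ge6(k-1)$. When both groups are cyclic, the best constant is 2. The upper bound below adapts to flows the proof in \cite{lt} that $\Z_3$-colorable graphs are $\Z_5$-colorable, and the example is of the type used there for \eqref{eq:old}.

\begin{proposition}\label{prop:two}
If $k\ge2$ and $n\ge2k-1$, then every $\Z_k$-connected graph is $\Z_n$-connected. For every odd prime $p$, some $\Z_p$-connected graph is not $\Z_{2p-4}$-connected.
\end{proposition}

\begin{proof}
Let $G$ be $\Z_k$-connected and let $\varphi:E(G)\to\Z_n$. At most one integer of absolute value less than $k$ represents $\varphi(e)$. If there is one, forbid its residue modulo $k$ on $e$. Take a good $\Z_k$-flow and represent it by an integer function $u$. Then $u/k$ has integral boundary. Rounding it to $z$, we obtain an integer flow $u-kz$ which is congruent to $u$ modulo $k$ and has all absolute values less than $k$. Modulo $n$, this flow differs from $\varphi$ on every edge.

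For the second statement, join two vertices by $p$ internally disjoint paths of length $p-2$, all directed the same way. A flow assigns one value to each path, and these values sum to $0$. In $\Z_p$, one forbidden value per edge leaves at least two values on each path. By the Cauchy--Davenport theorem, they can be chosen with sum $0$. In $\Z_{2p-4}$ we can forbid all $p-2$ even residues on each path, and a sum of $p$ odd residues is not $0$.
\end{proof}

In particular $g(p)\ge2p-3$ for every odd prime $p$. We have not been able to extend the constants of these two propositions to all groups.

\begin{problem}
Does Theorem~\ref{thm:three} hold with $1/6$ in place of $2^{-512}$?
\end{problem}

\begin{problem}
Is $g(k)\le(2+o(1))k$?
\end{problem}

\end{document}
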